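\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathptmx}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{theorem*}{{\bf Theorem\/}}
\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Expanding Domains and Mixed Norms]{Maximal Regularity with Mixed Norms --- the Heat Equation on Arbitrary Expanding Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

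\begin{abstract}
The Dirichlet problem for the heat equation is studied on open sets in space-time whose sections increase with time but are otherwise arbitrary. Maximal $L_q(L_p)$-regularity is proved for $p\le2$, $1/p+1/q>1$, with a constant depending only on $p$ and $q$. In dimensions $n\ge3$ it is shown to fail for all other exponents except the classical pair $p=q=2$. For arbitrary $p$ and $q$ the critical order of smoothness in time is found, and the negative part of the time derivative is shown to retain maximal regularity when the source is non-negative. The estimates hold for all increasing families of symmetric sub-Markovian resolvents. As applications, rough boundaries that recede with bounded speed are treated, and so are inhomogeneous boundary data.
\end{abstract}

\maketitle

\section{Introduction}
The starting point of this paper is the trace theory of Johnsen, Munch Hansen and Sickel~\cite{JMS15} for the mixed-norm Lizorkin--Triebel spaces $F^{s,\vec a}_{\vec p,r}$ over smooth cylinders $\Omega\times I$, where $I=\,]0,T[\,$. That theory, which continues~\cite{JS08}, is aimed at parabolic boundary problems with different integral exponents in space and time. We denote these by $p$ and $q$, so that $\vec p=(p,\dots,p,q)$ and $L_{\vec p}=L_q(I;L_p)$.

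On cylinders such problems are by now well understood. For smooth $\Omega$, optimal results with inhomogeneous data are due to Weidemaier~\cite{Wei02}, Denk, Hieber and Pr\"uss~\cite{DHP07} and Hummel and Lindemulder~\cite{HL22}. Moreover, the estimate of $\partial_tu$ and $\Delta u$ needs no smoothness at all. By a theorem of Lamberton~\cite{Lam87} it holds for every open $\Omega$ and all $1<p,q<\infty$; cf.~\cite{EGH26} for explicit universal constants.

Much less is known when the domain moves. For an open set $D\subset\R^{n+1}$ with sections $\Omega_t=\{x\mid (x,t)\in D\}$, the problem in $D_I:=D\cap(\Rn\times I)$ is
\begin{equation}\label{heat}
 \partial_tu-\Delta u=f\ \text{ in } D_I,\qquad u(\cdot,t)=0\ \text{ on }\partial\Omega_t,\qquad u(\cdot,0)=0 .
\end{equation}
We call $D$ \emph{expanding} when $\Omega_s\subset\Omega_t$ for $s\le t$. The sections may then jump, merge or grow out of the empty set, and their boundaries can be arbitrarily rough.

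The variational study of~\eqref{heat} goes back to Lions~\cite{Lio57}. Gianazza and Savar\'e~\cite{GS96} proved that $f\in L_2$ implies $\partial_tu\in L_2$ on expanding domains, and Savar\'e~\cite{Sav97} admitted a controlled shrinking of regular sections. Non-linear existence theories can be found in~\cite{BDSS18,SSSS25}. All of this is at the level of energy estimates. For other exponents the standard methods are to transform $D$ into a cylinder, or to verify the H\"older conditions of Acquistapace and Terreni~\cite{AT87}, cf.~\cite{HM00}. Neither applies to a general expanding domain, and as far as we know $p=q=2$ is the only case that has been treated in this generality.

We determine the exponents for which maximal regularity holds. With strong solutions as in Definition~\ref{def:strong}, the result can be abbreviated as follows:

\begin{theorem*}
Let $1<p,q<\infty$ satisfy
\begin{equation}\label{range}
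 p\le 2\quad\text{and}\quad\frac1p+\frac1q>1,\qquad\text{or}\qquad p=q=2 .
\end{equation}
Then \eqref{heat} has, for every expanding $D$ and every $f\in L_{\vec p}(D_I)$, a unique strong solution, and
\begin{equation*}
 \|\,\partial_tu\,|L_{\vec p}(D_I)\|+\|\,\Delta u\,|L_{\vec p}(D_I)\|\le c\,\|\,f\,|L_{\vec p}(D_I)\|
\end{equation*}
with $c$ depending \emph{only} on $p$ and $q$. Conversely, for $n\ge3$ there is an expanding $D$ such that, for each pair violating~\eqref{range}, some $f\in L_{\vec p}(D_I)$ admits no strong solution.
\end{theorem*}

The full statements are Theorems~\ref{thm:main} and~\ref{thm:sharp}. In contrast to the cylindrical case the answer depends on $q$, so it can only be seen with mixed norms. (A dependence on $q$ of another kind, caused by a jump in a coefficient, was found in~\cite{ShSh26}.) The classical pair $(2,2)$ is the only admissible point on the line $1/p+1/q=1$. For $n\le 2$ we prove the converse except on the segment $q=p'>2$, which is left undecided in these two dimensions.

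What remains true outside~\eqref{range} can also be described:

\begin{theorem*}
Let $1<p,q<\infty$ be arbitrary, let $D$ be expanding, and let $u$ be the solution for $f\in L_2\cap L_{\vec p}$, extended by $0$. If $f\ge0$, then
\begin{equation*}
 \|\,(\partial_tu)_-\,|L_{\vec p}\|\le c_{p,q}\|\,f\,|L_{\vec p}\|.
\end{equation*}
For $f$ of any sign and $0<\theta<\min(1,\frac2p,\frac1p+\frac1q)$,
\begin{equation*}
 \|\,u(\cdot+h)-u\,|L_q(0,T-h;L_p)\|\le c_{p,q,\theta}\,h^\theta T^{1-\theta}\|\,f\,|L_{\vec p}\|,\qquad 0<h<T.
\end{equation*}
For $n\ge3$ the upper bound on $\theta$ cannot be increased.
\end{theorem*}

The estimates are proved for all increasing families of symmetric sub-Markovian resolvents. Hence they also cover measurable coefficients, decreasing potentials, fractional Laplacians, and mixed boundary conditions with a receding Dirichlet part. By localisation, maximal regularity in the range~\eqref{range} extends to boundaries $x_n=h(x',t)$ with $\partial_th$ merely bounded from above, without any smoothness in $x'$; cf.\ Theorem~\ref{thm:local}.

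The part $q\le p$ of~\eqref{range} is what one would expect from a downward extrapolation of the $L_2$-result. The main difficulty is $q>p$. Here duality is not available, for the adjoint problem is posed on a shrinking domain and has no maximal regularity in general. Our substitute is the one-sided estimate above. At each fixed time we split $-\Delta u$ by means of an obstacle problem, and we show that \emph{each} of the two parts obeys an energy inequality. This leads for $1<p<2$ to a bound
\begin{equation*}
 \|\Delta u(t)\|_p\le c\,H(t)^{1/p'}\,\|(-\Delta u(t))_+\|_p^{2-p}\quad\text{with } H\in L_1(I),
\end{equation*}
which explains the threshold $q=p'$.

The splitting is the decomposition of Br\'ezis and Strauss~\cite{BS73}. Ouyang, Spector and Stockdale~\cite{OSS26} recently used such a splitting as a dimension-free replacement for the Calder\'on--Zygmund decomposition; see also~\cite{BHV26}. In those works the data are decomposed, whereas we decompose the solution and follow the parts in time. Lemma~\ref{lem:lower} adapts an idea of Duong and McIntosh~\cite{DM99}, and the counterexamples use perforations of the critical size known from Cioranescu and Murat~\cite{CM82}.

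\subsection*{Contents}
Section~\ref{sec:prel} fixes the notation and the notion of a strong solution.

The obstacle decomposition and the two energy inequalities are derived in Section~\ref{sec:obst} for bounded generators. Section~\ref{sec:mixed} turns them into mixed-norm estimates.

In Section~\ref{sec:main} the boundedness of the generators is removed, which gives the positive results. Section~\ref{sec:sharp} contains the counterexamples.

Finally, Section~\ref{sec:moving} treats boundaries that may also recede, together with inhomogeneous data and further examples.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
All functions are real-valued, $v_\pm=\max(\pm v,0)$, and $1/p+1/p'=1$. Throughout, $(X,\mu)$ is a $\sigma$-finite measure space with separable $L_1(X)$. We write $\|v\|_p$ for the norm in $L_p=L_p(X)$ and set
\[
 \ip vw=\int vw\,d\mu,\qquad Y=L_1\cap L_\infty .
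\]
The norm in $L_{\vec p}=L_q(I;L_p)$ is abbreviated to $\|f\|_{p,q}$. In Sections~\ref{sec:obst} and~\ref{sec:mixed} we take $I=\R_+$; elsewhere $T<\infty$. Functions on subsets of $\Rn$ or $\R^{n+1}$ are tacitly extended by $0$, and $u'=\partial_tu$. Unless otherwise stated, $1<p,q<\infty$.

\subsection{Strong Solutions}
A linear map $P\colon Y\to Y$ is called \emph{sub-Markovian} if it is symmetric, preserves positivity and satisfies $\|Pv\|_r\le\|v\|_r$ for $1\le r\le\infty$. It is extended by continuity to $L_r$ for $r<\infty$.

\begin{definition}
A \emph{resolvent} is a family $(J_\eps)_{\eps>0}$ of sub-Markovian operators such that
\[
 \eps J_\eps-\delta J_\delta=(\eps-\delta)J_\delta J_\eps,\qquad \eps,\delta>0.
\]
A family of resolvents $J_\eps(t)$, $t\in\R$, is \emph{increasing} if $J_\eps(s)h\le J_\eps(t)h$ whenever $s\le t$, $\eps>0$ and $h\ge0$.
\end{definition}

One should think of $J_\eps$ as $(1+\eps\ca)^{-1}$, where $\ca$ may be multi-valued. For $v,z\in L_p$ we write
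\begin{equation}\label{gen}
 z\in\ca v\quad\text{if}\quad v=J_\eps(v+\eps z).
\end{equation}
This does not depend on $\eps$, as is seen by applying the resolvent identity to $v+\eps z$.

\begin{definition}\label{def:strong}
Let a resolvent $J_\eps(t)$ be given for each $t$. A \emph{strong solution} with source $f\in L_{\vec p}$ is a function $u\in W^1_q(I;L_p)$ such that $u(0)=0$ and $f(t)-u'(t)\in\ca(t)u(t)$ for a.e.\ $t\in I$.
\end{definition}

\begin{lemma}\label{lem:unique}
Every strong solution satisfies $\|u(t)\|_p\le\int_0^t\|f(s)\|_p\,ds$. In particular it is unique.
\end{lemma}
\begin{proof}
For a.e.\ $t$, formula \eqref{gen} and the differentiability of $u$ give, as $\eps\to0$,
\[
 \|u(t)\|_p\le\|u(t)-\eps u'(t)+\eps f(t)\|_p\le\|u(t-\eps)\|_p+\eps\|f(t)\|_p+o(\eps).
\]
So the absolutely continuous function $\|u(t)\|_p$ has derivative at most $\|f(t)\|_p$.
\end{proof}

Resolvents arise from symmetric Dirichlet forms $\ce$, whose domains $V\subset L_2$ need not be dense. Here $v=J_\eps h\in V$ is defined by $\ip vw+\eps\ce(v,w)=\ip hw$ for all $w\in V$; cf.~\cite[Ch.~2]{Ouh05}. We recall the usual domination criterion.

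\begin{lemma}\label{lem:dom}
Let $(\ce_t,V_t)$ be symmetric Dirichlet forms. Suppose for $s\le t$ that $V_s\subset V_t$, that $w\in V_t$ and $0\le w\le v\in V_s$ imply $w\in V_s$, and that $\ce_t(v,w)\le\ce_s(v,w)$ for all non-negative $v,w\in V_s$. Then the resolvents are increasing.
\end{lemma}
\begin{proof}
For $h\ge0$ set $v_t=J_\eps(t)h$ and $w=(v_s-v_t)_+$. Then $w\in V_s$. Testing both equations with $w$ gives $\|w\|_2^2+\eps\ce_t(v_s-v_t,w)\le0$. The second term is non-negative, so $w=0$.
\end{proof}

For the heat equation we take $X=\Rn$, $V_t=H^1_0(\Omega_t)$ and $\ce_t(v,w)=\int\nabla v\cdot\nabla w\,dx$. The resolvent belonging to an open set $\Omega$ is denoted by $J^\Omega_\eps$. Then $\cd_p(\Omega):=J^\Omega_1L_p$ is the domain of the Dirichlet Laplacian in $L_p(\Omega)$. So a strong solution of \eqref{heat} is a $u\in W^1_q(I;L_p(\Rn))$ with $u(0)=0$ such that
\[
 u(t)\in\cd_p(\Omega_t)\quad\text{and}\quad u'(t)-\Delta u(t)=f(t)\ \text{ in }\Omega_t\qquad\text{for a.e.\ }t\in I.
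\]
When $D$ is expanding, the resolvents are increasing by Lemma~\ref{lem:dom}.

\section{The Obstacle Decomposition}\label{sec:obst}
In this and the next section we fix $0<\rho<1$ and a map $P\in C^1(\R;\mathcal L(Y))$ such that, for all $t$,
\begin{equation}\label{hyp}
 \rho^{-1}P(t)\text{ is sub-Markovian},\qquad P'(t)\text{ preserves positivity}.
\end{equation}
We set $A(t)=1-P(t)$. Constants denoted by $c$ will depend only on the integral exponents, and not on $\rho$, $P$ or $X$.

The evolution family $U(t,s)$ of $u'+A(t)u=0$ is $e^{-(t-s)}$ times the Dyson series of $P$. Hence it preserves positivity and has norm at most $e^{-(1-\rho)(t-s)}$ in every $L_r$. We put
\[
 Gf(t)=\int_0^tU(t,s)f(s)\,ds,\qquad Mf(t)=A(t)Gf(t).
\]
The operator $M$ is bounded on $L_q(\R_+;L_p)$ for $1\le p,q<\infty$, with norm at most $2/(1-\rho)$. Therefore estimates for non-negative $f$ need only be verified for
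\begin{equation}\label{nice}
 0\le f\in C_c(\R_+;Y).
\end{equation}
For such $f$ the function $u=Gf$ is non-negative, of class $C^1$ and exponentially decaying in $Y$. With $z=Mf$ one has $u'=f-z$.

\subsection{The Decomposition at a Fixed Time}
For bounded generators the Br\'ezis--Strauss decomposition is elementary. We suppress $t$ in the statement.

\begin{lemma}\label{lem:obst}
Let $0\le u\in Y$, $z=Au$ and $\lambda>0$. There is a unique $v\in Y$ with $v=(Pv+z-\lambda)_+$. It satisfies $0\le v\le u$ and depends continuously on $u$, $\lambda$ and $P$. The functions
\[
 g_\lambda=A(u-v),\qquad b_\lambda=Av
\]
satisfy $z=g_\lambda+b_\lambda$ and
\begin{enumerate}
\item[{\rm(i)}] $g_\lambda\le\lambda$, with equality on the set $\{v>0\}$, which contains $\{z>\lambda\}$;
\item[{\rm(ii)}] $(b_\lambda)_+=(z-\lambda)_+$ and $\|b_\lambda\|_1\le2\|(z-\lambda)_+\|_1$;
\item[{\rm(iii)}] $\ip{g_\lambda}{b_\lambda}\ge0$.
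\end{enumerate}
\end{lemma}
\begin{proof}
The map $v\mapsto(Pv+z-\lambda)_+$ is an order preserving contraction of $Y$ with constant $\rho$, and it depends continuously on the parameters. It sends $u$ to $(u-\lambda)_+$, so it leaves $\{0\le v\le u\}$ invariant. This proves the statements on $v$.

The fixed point equation gives $b_\lambda\ge z-\lambda$, with equality where $v>0$. Where $v=0$ we have $z-\lambda\le b_\lambda=-Pv\le0$. This yields (i) and the identity in (ii). Moreover
\[
 \int b_\lambda\,d\mu=\|v\|_1-\|Pv\|_1\ge0,
\]
which gives the inequality in (ii). Finally, $(g_\lambda-\lambda)b_\lambda$ vanishes where $v>0$, and elsewhere it is a product of two non-positive factors. Hence $\ip{g_\lambda}{b_\lambda}\ge\lambda\int b_\lambda\,d\mu\ge0$.
\end{proof}

\subsection{Two Energy Inequalities}
We now apply the lemma to $u(t)=Gf(t)$ and $P(t)$ for each $t$.

\begin{proposition}\label{prop:energy}
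For $f$ as in~\eqref{nice} and every $\lambda>0$,
\begin{align}
 \int_0^\infty\|g_\lambda\|_2^2\,dt&\le\int_0^\infty\ip{g_\lambda}{f}\,dt,\label{E1}\\
 \int_0^\infty\|(z-\lambda)_+\|_2^2\,dt&\le\int_0^\infty\ip{(z-\lambda)_+}{f}\,dt.\label{E2}
\end{align}
\end{proposition}
\begin{proof}
In this proof $\lambda$ is dropped from the notation and subscripts indicate the time. With $y=u-v$ we consider
\[
 \Phi(t)=\tfrac12\ip{A_ty_t}{y_t}+\lambda\|v_t\|_1,\qquad \Psi(t)=\tfrac12\ip{A_tv_t}{v_t}.
\]
Both are non-negative and vanish at $t=0$. By (i) we have $\lambda\|v_t\|_1=\ip{g_t}{v_t}$, and therefore
\begin{equation}\label{PhiPsi}
 \Phi(t)=\ip{g_t}{u_t}-\tfrac12\ip{g_t}{y_t},\qquad
 \Psi(t)=\ip{A_t(u_t-\tfrac12v_t)}{v_t}-\lambda\|v_t\|_1 .
\end{equation}
Let $s<t$. We shall use that $\ip{A_s\phi}{\psi}\ge\ip{A_t\phi}{\psi}$ for $\phi,\psi\ge0$, by~\eqref{hyp}. We also use that $\frac12\ip{A\phi}{\phi}\ge\ip{A\phi}{\psi}-\frac12\ip{A\psi}{\psi}$ for all $\phi,\psi$.

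Since $y_s,v_s\ge0$ and $g_t\le\lambda$,
\[
 \Phi(s)\ge\tfrac12\ip{A_ty_s}{y_s}+\ip{g_t}{v_s}\ge\ip{g_t}{u_s}-\tfrac12\ip{g_t}{y_t}
 =\Phi(t)-\ip{g_t}{u_t-u_s}.
\]
Since $A_sv_s\ge A_su_s-\lambda$, $v_t\ge0$ and $u_t-\frac12v_t\ge0$,
\begin{align*}
 \Psi(s)&\ge\ip{A_su_s}{v_t}-\lambda\|v_t\|_1-\tfrac12\ip{A_sv_t}{v_t}\\
 &=\ip{A_s(u_t-\tfrac12v_t)}{v_t}-\lambda\|v_t\|_1-\ip{A_sv_t}{u_t-u_s}
 \ge\Psi(t)-\ip{A_sv_t}{u_t-u_s}.
\end{align*}
Here \eqref{PhiPsi} was used in the last step of both chains.

We sum these inequalities over a partition of $[0,\tau]$ and let the mesh tend to $0$. Letting then $\tau\to\infty$ and inserting $u'=f-z$, we obtain
\[
 \int_0^\infty\ip gz\,dt\le\int_0^\infty\ip gf\,dt,\qquad\int_0^\infty\ip bz\,dt\le\int_0^\infty\ip bf\,dt .
\]
By (iii), $\ip gz\ge\|g\|_2^2$ and $\ip bz\ge\|b_+\|_2^2$. As $\ip bf\le\ip{b_+}f$, the claims follow from (ii).
\end{proof}

\section{Mixed-Norm Estimates for Bounded Generators}\label{sec:mixed}
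\subsection{Equal Exponents}
For a given $p$ we set
\[
 Z(t)=\|z(t)_+\|_p\quad\text{and, if }p<2,\quad H(t)=\int_0^\infty\|g_\lambda(t)\|_2^2\,\lambda^{p-3}\,d\lambda .
\]

\begin{proposition}\label{prop:diag}
Let $f$ be as in~\eqref{nice}. If $p>2$, then $\|z_+\|_{p,p}\le\frac p2\|f\|_{p,p}$. If $1<p\le2$, then $\|z\|_{p,p}\le c\|f\|_{p,p}$. For $1<p<2$ one has moreover
\begin{equation}\label{key}
 \int_0^\infty H\,dt\le c\|f\|_{p,p}^p,\qquad \|z(t)\|_p\le c\,H(t)^{1/p'}Z(t)^{2-p}\quad\text{for a.e.\ }t.
\end{equation}
\end{proposition}
\begin{proof}
For $p>2$ we multiply \eqref{E2} by $(p-1)(p-2)\lambda^{p-3}$ and integrate over $\lambda>0$. This gives
\[
 \frac2p\iint z_+^p\,d\mu\,dt\le\iint z_+^{p-1}f\,d\mu\,dt,
\]
and H\"older's inequality applies. For $p=2$ we use \eqref{E1} with $\lambda>\sup_t\|z(t)\|_\infty$, for then $v=0$ and $g_\lambda=z$.

Let $1<p<2$. We have $g_\lambda f\le\frac12g_\lambda^2+\frac12f^2$ where $f\le\lambda$, and $g_\lambda f\le\lambda f$ elsewhere. So \eqref{E1} implies
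\[
 \int_0^\infty H\,dt\le2\iint\int_0^\infty f\min(f,\lambda)\lambda^{p-3}\,d\lambda\,d\mu\,dt=\frac{2\|f\|_{p,p}^p}{(p-1)(2-p)} .
\]
Fix $t$ with $H(t)<\infty$. By Lemma~\ref{lem:obst}(i), $\|g_\lambda\|_2^2\ge\lambda^2\mu\{z>\lambda\}$, and hence
\begin{equation}\label{ZH}
 Z^p\le pH .
\end{equation}
For every $\kappa>0$, Chebyshev's inequality and Lemma~\ref{lem:obst}(ii) give
\[
 \mu\{|z|>2\kappa\lambda\}\le\frac{\|g_\lambda\|_2^2}{\kappa^2\lambda^2}+\frac{2\|(z-\lambda)_+\|_1}{\kappa\lambda}.
\]
Multiplication by $p(2\kappa)^p\lambda^{p-1}$ and integration over $\lambda>0$ yield
\[
 \|z\|_p^p\le c(\kappa^{p-2}H+\kappa^{p-1}Z^p).
\]
Taking $\kappa=H/Z^p$, or letting $\kappa\to\infty$ if $Z=0$, we obtain the second part of~\eqref{key}. Together with~\eqref{ZH} it gives $\|z(t)\|_p^p\le cH(t)$, whence $\|z\|_{p,p}\le c\|f\|_{p,p}$.
\end{proof}

\subsection{Changing the Time Exponent}
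For the positive part of $z$ the exponent in time can be raised. The reason is that $Z$ cannot increase while the source is switched off.

\begin{lemma}\label{lem:raise}
If $1<p<q<\infty$, then $\|(Mf)_+\|_{p,q}\le c\|f\|_{p,q}$ for all $f\ge0$.
\end{lemma}
\begin{proof}
Let $f$ be as in~\eqref{nice} and fix $s<s'$. For $s<t<s'$ we have
\[
 z(t)=\zeta(t)+M(1_{]s,s'[}f)(t),\quad\text{where }\zeta(t)=A(t)U(t,s)u(s).
\]
Since $\zeta'+A\zeta=-P'(t)U(t,s)u(s)\le0$, it follows that $\zeta(t)\le U(t,s)z(s)$. Hence $\|\zeta(t)_+\|_p\le Z(s)$, and Proposition~\ref{prop:diag} gives
\[
 \int_s^{s'}(Z(t)-Z(s))_+^p\,dt\le c\int_s^{s'}\|f(t)\|_p^p\,dt .
\]
The function $Z$ is continuous, vanishes at $0$ and decays exponentially. So for $\kappa>0$ every component $]s,s'[$ of $\{Z>\kappa\}$ has $Z(s)=\kappa$. Summing over the components,
\[
 \int_0^\infty(Z-\kappa)_+^p\,dt\le c\int_{\{Z>\kappa\}}\|f(t)\|_p^p\,dt .
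\]
Integration against $\kappa^{q-p-1}\,d\kappa$ gives $\int Z^q\,dt\le c\int Z^{q-p}\|f\|_p^p\,dt$. The claim follows by H\"older's inequality.
\end{proof}

The exponent can be lowered both for $z_+$ and for $z$:

\begin{lemma}\label{lem:lower}
Let $1<q<p<\infty$ and $f\ge0$. Then $\|(Mf)_+\|_{p,q}\le c\|f\|_{p,q}$. If $p\le2$, then also $\|Mf\|_{p,q}\le c\|f\|_{p,q}$.
\end{lemma}
\begin{proof}
Let $Sf(t)$ denote $\|Mf(t)\|_p$ if $p\le 2$ and $\|(Mf(t))_+\|_p$ if $p>2$. Then $S$ is subadditive, and by Proposition~\ref{prop:diag} it is of strong type $(p,p)$ on the cone $\{f\ge0\}$. The proof of Marcinkiewicz's theorem only splits $f$ according to the size of $\|f(t)\|_p$, so it applies on this cone. It therefore suffices to prove that
\begin{equation}\label{weak}
 |\{Sf>\kappa\}|\le c\kappa^{-1}\|f\|_{p,1}\qquad\text{for }f\ge0,\ \kappa>0.
\end{equation}

The Calder\'on--Zygmund lemma gives disjoint intervals $I_j\subset\R_+$ on which $\|f(t)\|_p$ has mean at most $2\kappa$. Their union $E$ has $|E|\le\kappa^{-1}\|f\|_{p,1}$, and $\|f(t)\|_p\le\kappa$ a.e.\ outside $E$. Put $I_j^+=I_j+|I_j|$ and
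\[
 f_j=1_{I_j}f,\qquad h_j=|I_j|^{-1}1_{I_j^+}Gf_j,\qquad h=1_{\R_+\setminus E}f+\sum_jh_j .
\]
Then $h_j\ge0$ and $\|h_j(t)\|_p\le2\kappa1_{I_j^+}(t)$.

Let $\chi_j$ be continuous, equal to $1$ to the left of $I_j^+$, affine on $I_j^+$, and $0$ to the right. Differentiation shows that $G(f_j-h_j)=\chi_jGf_j$, and this vanishes outside $I_j\cup I_j^+$. As $\sum(f_j-h_j)$ converges in $L_1(\R_+;L_p)$, we conclude that $Mf=Mh$ outside a set of measure $2|E|$.

If $\psi^*$ is the uncentred maximal function of $\psi\ge0$, then $\sum_j\int_{I_j^+}\psi\,dt\le2\int_E\psi^*\,dt$. By duality and the maximal theorem, $\sum_j1_{I_j^+}$ therefore has norm at most $c|E|^{1/p}$ in $L_p(\R_+)$. Consequently
\[
 \kappa^p|\{Sh>\kappa\}|\le c\|h\|_{p,p}^p\le c\kappa^{p-1}\|f\|_{p,1},
\]
and \eqref{weak} follows.
\end{proof}

\subsection{The Full Range}
\begin{theorem}\label{thm:bounded}
Assume~\eqref{hyp}. For all $1<p,q<\infty$ and $f\ge0$ one has $\|(Mf)_+\|_{p,q}\le c\|f\|_{p,q}$. When $p$, $q$ satisfy~\eqref{range}, then $\|Mf\|_{p,q}\le c\|f\|_{p,q}$ for all $f$. The constants depend only on $p$ and $q$.
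\end{theorem}
\begin{proof}
In view of the above and the splitting $f=f_+-f_-$, only the second estimate for $p<q<p'$ remains. Here $p<2$, and we define $r\in\,]p,\infty[\,$ by
\[
 \frac1q=\frac1{p'}+\frac{2-p}r .
\]
For $f\ge0$, it follows from \eqref{key}, H\"older's inequality and Lemma~\ref{lem:raise} that
\[
 \|Mf\|_{p,q}\le c\|f\|_{p,p}^{p-1}\|f\|_{p,r}^{2-p}.
\]
In particular, $\|Mf\|_{p,q}\le c|E|^{1/q}$ whenever $f$, of any sign, satisfies $\|f(t)\|_p\le1_E(t)$ for a measurable set $E\subset\R_+$.

An arbitrary $f$ can be written as $f(t)=\|f(t)\|_p\,e(t)$ with $\|e(t)\|_p\le1$. The sublinear operator $\phi\mapsto\|M(\phi e)(\cdot)\|_p$ acts on scalar functions on $\R_+$. We have shown that it is of restricted type $(q,q)$ for every $q\in\,]p,p'[\,$, uniformly in $e$. But restricted weak types $(q_0,q_0)$ and $(q_1,q_1)$ imply strong type $(q,q)$ for $q_0<q<q_1$, cf.~\cite[Thm.~V.3.15]{SW71}. Taking $\phi=\|f(\cdot)\|_p$ completes the proof.
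\end{proof}

\section{Maximal Regularity}\label{sec:main}
\subsection{The Theorem}
General resolvents are reached by Yosida approximation.

\begin{theorem}\label{thm:main}
Let $J_\eps(t)$ be an increasing family of resolvents, for instance that of the Dirichlet Laplacian on an expanding open set.
\begin{enumerate}
\item[{\rm(i)}] When $p$, $q$ satisfy~\eqref{range}, each $f\in L_{\vec p}$ has a unique strong solution $u$, and $\|u'\|_{p,q}\le c\|f\|_{p,q}$.
\item[{\rm(ii)}] When $1<p,q<\infty$ and $0\le f\in L_2(I;L_2)\cap L_{\vec p}$, the strong solution in $W^1_2(I;L_2)$ satisfies $u\ge0$ and $\|(u')_-\|_{p,q}\le c\|f\|_{p,q}$.
\end{enumerate}
In both cases $c$ depends only on $p$ and $q$.
\end{theorem}
\begin{proof}
For $0\le h\in L_r$, $1\le r<\infty$ and $s\le t$ we have
\[
 \|J_\eps(t)h-J_\eps(s)h\|_r^r\le\|J_\eps(t)h\|_r^r-\|J_\eps(s)h\|_r^r.
\]
As $L_r$ is separable, $t\mapsto J_\eps(t)$ is therefore strongly continuous on $L_r$ outside a countable set. With a standard mollifier $\eta_\delta\ge0$ and $0<\eps<1$, set
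\[
 P(t)h=(1-\eps^2)\int_\R\eta_\delta(t-s)J_\eps(s)h\,ds .
\]
This family is $C^1$ in the operator norm of $Y$ and satisfies~\eqref{hyp} with $\rho=1-\eps^2$.

Assume first that $f$ is bounded and vanishes outside $X_0\times I$, where $\mu(X_0)<\infty$. We solve
\begin{equation}\label{approx}
 u'+z=f,\qquad u=Pu+\eps z,\qquad u(0)=0 .
\end{equation}
After the dilation $t=\eps\tau$, Theorem~\ref{thm:bounded} applies and gives
\begin{equation}\label{bounds}
 \|z\|_{p,q}\le c\|f\|_{p,q}\ \text{ under }\eqref{range};\qquad u\ge0,\ \ \|z_+\|_{p,q}\le c\|f\|_{p,q}\ \text{ if }f\ge0 .
\end{equation}
In particular $u$ and $z$ are bounded in $L_2(I;L_2)$, uniformly in $\eps$ and $\delta$. By Fatou's lemma the conditions in~\eqref{bounds} define closed convex sets in this space. So they persist under weak limits, and so does the identity $u(t)=\int_0^t(f-z)\,ds$.

For $\delta\to0$, dominated convergence shows that the symmetric operators $P$ tend strongly to $(1-\eps^2)J_\eps$ on $L_2(I;L_2)$. A weak limit point $(u_\eps,z_\eps)$ of the solutions of \eqref{approx} therefore satisfies
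\[
 u_\eps=v_\eps+\eps(z_\eps-\eps v_\eps),\quad\text{where }v_\eps=J_\eps u_\eps .
\]
By~\eqref{gen} this gives $z_\eps-\eps v_\eps\in\ca v_\eps$ a.e., that is, $v_\eps=J_1(v_\eps+z_\eps-\eps v_\eps)$. It also shows that $u_\eps-v_\eps\to0$ for $\eps\to0$. Hence a weak limit point $(u,z)$ fulfils $u=J_1(u+z)$. Thus $u$ is a strong solution for which~\eqref{bounds} holds.

Since $u'=f-z$, and $(u')_-\le z_+$ when $f\ge0$, both claims follow for the present $f$. The general case results by truncation of $f$ and Lemma~\ref{lem:unique}, because the relation $u=J_1(u+f-u')$ is preserved under limits.
\end{proof}

\subsection{Smoothness in Time}
For $0<h<T$ we set $\omega_h(u)=\|\,u(\cdot+h)-u\,|L_q(0,T-h;L_p)\|$. Note that
\begin{equation}\label{omega}
 \omega_h(u)\le h\|u'\|_{p,q}.
\end{equation}

\begin{corollary}\label{cor:frac}
Let the resolvents be increasing, let $1<p,q<\infty$ and $0<\theta<\min(1,\frac2p,\frac1p+\frac1q)$. For $f\in L_2(I;L_2)\cap L_{\vec p}$, the strong solution in $W^1_2(I;L_2)$ satisfies
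\begin{equation}\label{frac}
 \omega_h(u)\le c_{p,q,\theta}\,h^\theta T^{1-\theta}\|f\|_{p,q}.
\end{equation}
\end{corollary}
\begin{proof}
For $\nu<1$ we define
\[
 \frac1{p_0}=\nu\min\Big(1,\frac1{\theta p}\Big),\qquad\frac1p=\frac\theta{p_0}+\frac{1-\theta}{p_1},
\]
and $q_0$, $q_1$ likewise. When $\nu$ is close to $1$, all four exponents lie in $\,]1,\infty[\,$, and the assumption on $\theta$ ensures that $(p_0,q_0)$ satisfies~\eqref{range}.

The map $f\mapsto u(\cdot+h)-u$ has norm at most $ch$ for the pair $(p_0,q_0)$, by~\eqref{omega} and Theorem~\ref{thm:main}. For the pair $(p_1,q_1)$ its norm is at most $2T$. Indeed, $\|u\|_{p_1,q_1}\le T\|f\|_{p_1,q_1}$ holds for the solutions of \eqref{approx} and persists in the limit. Now the Riesz--Thorin theorem for mixed norms~\cite{BP61} gives~\eqref{frac}.
\end{proof}

\section{Optimality}\label{sec:sharp}
We return to the heat equation and prove the following.

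\begin{theorem}\label{thm:sharp}
For each $n\ge1$ there is an expanding open set $D\subset B(0,1)\times\R$ with the following property. Let $(p,q)$ violate~\eqref{range}, and if $n\le2$ exclude the case $q=p'>2$. Then there is an $f\in L_{\vec p}$ for which \eqref{heat} has no strong solution.

Moreover, if $n\ge3$ and $\theta>\min(1,\frac2p,\frac1p+\frac1q)$, then \eqref{frac} does not hold uniformly for expanding domains.
\end{theorem}

In the constructions $T=3$, the sources are bounded, and $u$ denotes the strong solution in $W^1_2(I;L_2)$. The positive constants $c$, $C$ may depend on $n$, $p$, $q$. We shall repeatedly place several domains over disjoint balls in $\Rn$; the solution on the union is then the sum of the individual solutions.

\subsection{Perforated Balls}
Let $B=B(0,1)$. The building block is a ball with many small holes that are filled simultaneously.

\begin{lemma}\label{lem:block}
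Let $n\ge3$. There is $\eps_0\in\,]0,\frac14[\,$ such that for $0<\eps\le\eps_0$ one can find a compact set $K\subset B$ with $|K|\ge c\eps$ and a function $0\le f\le C1_{B\times]0,1[}$ with the following property. For the sections $\Omega_t=B\setminus K$, $t\le1$, and $\Omega_t=B$, $t>1$, the solution satisfies
\[
 u\ge c\quad\text{on }K\times[1+\eps,1+2\eps].
\]
\end{lemma}
\begin{proof}
Set $r=\sqrt\eps$ and define $d$ by $r^{n-2}=\eta d^n$, where $\eta=\eta(n)>0$ is fixed below. For small $\eps$ we have $10r\le d\le\frac15$. Let $x_i$ run through $d\mathbb Z^n\cap B(0,\frac12)$, and let $K$ be the union of the closed balls $\overline B(x_i,r)$. Then $|K|\ge cd^{-n}r^n=c\eta\eps$.

Let $\phi\in H^1_0(B\setminus K)$ solve $-\Delta\phi=2n$. The maximum principle gives $0\le\phi\le1$ and
\[
 \phi(x)\ge1-|x|^2-\sum_j\Big(\frac r{|x-x_j|}\Big)^{n-2}.
\]
On the annulus $R_i=\{4r<|x-x_i|<5r\}$ we have $|x|\le\frac35$, and the term with $j=i$ is at most $\frac14$. The other terms have a sum of at most
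\[
 \sum_{j\ne i}\Big(\frac{2r}{|x_i-x_j|}\Big)^{n-2}\le Cr^{n-2}d^{-n}=C\eta .
\]
We fix $\eta$ so that $C\eta\le\frac18$. Then $\phi\ge\frac14$ on every $R_i$.

Let $u(t)=t\phi$ for $t\le1$ and $u(t)=e^{(t-1)\Delta_B}\phi$ for $t>1$, where $\Delta_B$ is the Dirichlet Laplacian. As $\phi\in H^1_0(B)$, this is the strong solution for $f=(\phi+2nt)1_{B\times]0,1[}$. By domain monotonicity,
\[
 u(1+s)\ge\tfrac14e^{s\Delta_{B(x_i,5r)}}1_{R_i}.
\]
By scaling and the strict positivity of the heat kernel of a ball, the right-hand side is at least $c$ on $\overline B(x_i,r)$ for $r^2\le s\le2r^2$.
\end{proof}

Given $0<\sigma\le1\le\tau\le2$ and $\eps\le\eps_0\sigma$, we apply the lemma with $\eps/\sigma$ in place of $\eps$ and pass to
\[
 \sigma^{1-\frac n{2p}}\,u\big(x/\sqrt\sigma,\ 1+(t-\tau)/\sigma\big),
\]
extended by $0$ for $t<\tau-\sigma$. The result is called a \emph{block of type} $(\sigma,\eps,\tau)$. Its solution vanishes on the holes up to time $\tau$. Hence its source and solution satisfy
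\begin{equation}\label{block}
 \|f(t)\|_p\le C1_{]\tau-\sigma,\tau[}(t),\qquad
 \|u(t+2\eps)-u(t)\|_p\ge c\,\sigma^{1/p'}\eps^{1/p}\quad\text{for }\tau-\eps<t<\tau .
\end{equation}
For large integers $m$ we form three configurations.

(a) One block of type $(1,\eps,1)$ with $\eps=1/m$. By~\eqref{block},
\begin{equation}\label{exa}
 \omega_{2\eps}(u)\ge c\,\eps^{1/p+1/q}\|f\|_{p,q}.
\end{equation}

(b) Blocks of the types $(1,\eps,1+k\eps)$ for $k=1,\dots,m$, with $\eps=1/m$. Here $\|f\|_{p,q}\le Cm^{1/p}$. The intervals $\,]\tau-\eps,\tau[\,$ fill up $\,]1,2[\,$, so $\omega_{2\eps}(u)\ge c\eps^{1/p}$. Thus
\begin{equation}\label{exb}
 \omega_{2\eps}(u)\ge c\,\eps^{2/p}\|f\|_{p,q}.
\end{equation}

(c) Blocks of the types $(2^{-k},\eps,1)$ for $k=1,\dots,m$, with $\eps=\eps_02^{-m}$. Let $q=p'$, and multiply the $k$th source by $2^{k/q}$. Then $f(t)=0$ for $t>1$, while summation of a geometric series gives
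\[
 \|f(t)\|_p\le C\max(1-t,2^{-m})^{-1/q}\quad\text{for }t<1.
\]
Hence $\|f\|_{p,q}\le Cm^{1/q}$. On the other hand, for $1-\eps<t<1$ every block contributes at least $c\eps$ to $\|u(t+2\eps)-u(t)\|_p^p$. So $\omega_{2\eps}(u)\ge c\,m^{1/p}\eps$, and
\begin{equation}\label{exc}
 \omega_{2\eps}(u)\ge c\,m^{1/p-1/q}\,\eps\,\|f\|_{p,q}.
\end{equation}

\subsection{A Staircase}
For $n=1$ we put $r=1/m$ and take
\[
 D=\bigcup_{k=0}^{3m}\,]-(k+1)r,1[\,\times\,]kr,\infty[\,,\qquad f=34\cdot1_D .
\]
The set $\{-t<x<1,\ 0<t<3\}$ lies in $D$, and there $w=t(x+t)(1-x)$ satisfies $\partial_tw-\partial_x^2w\le34$. As $u\ge0$, a test with $(w-u)_+$ shows that $u\ge w$ on this set. For $m\le k\le2m$ it follows that
\[
 u(x,kr)\ge r\quad\text{when }r<x+kr<2r.
\]
After time $kr$ the sections contain the interval $-r<x+kr<2r$. Comparison with the Dirichlet heat semigroup of that interval, as in Lemma~\ref{lem:block}, gives
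\[
 u(x,t)\ge cr\quad\text{for }-\tfrac r2<x+kr<0,\quad r^2\le t-kr\le2r^2 .
\]
At these $x$ the solution vanishes for $t<kr$. So $\|u(t+2r^2)-u(t)\|_p\ge cr^{1+1/p}$ on each of the intervals $\,]kr-r^2,kr[\,$, whose total length is at least $r$.

If we use $m$ copies delayed by $0,r^2,\dots,(m-1)r^2$, the same bound holds for a.e.\ $t\in\,]1,2[\,$, while $\|f\|_{p,q}\le Cr^{-1/p}$. By~\eqref{omega} we obtain for one copy and for $m$ copies, respectively,
\begin{equation}\label{exd}
 \|u'\|_{p,q}\ge c\,r^{1/p+1/q-1}\|f\|_{p,q},\qquad\|u'\|_{p,q}\ge c\,r^{2/p-1}\|f\|_{p,q}.
\end{equation}
The same holds for $n=2$. Indeed, one takes the product of the sections with $\,]0,\pi[\,$ and multiplies $u$ and $f$ by $e^{-t}\sin x_2$.

\subsection{Proof of Theorem~\ref{thm:sharp}}
Suppose that \eqref{frac} holds uniformly and $n\ge3$. Then $\theta\le\frac1p+\frac1q$ by~\eqref{exa} and $\theta\le\frac2p$ by~\eqref{exb}. Also $\theta\le1$, since otherwise every solution would be constant in time. This proves the last assertion.

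A pair that violates~\eqref{range} has $\frac1p+\frac1q<1$, or $p>2$, or $q=p'>2$. For each pair considered in the theorem, \eqref{omega} and \eqref{exa}--\eqref{exd} therefore show that the ratio $\|u'\|_{p,q}/\|f\|_{p,q}$ is unbounded over the above configurations.

There are countably many domains involved, and they do not depend on $p$ or $q$. The ratio is invariant under parabolic dilations. So we can shrink the configurations until they lie over disjoint balls in $B(0,1)$ and their time intervals lie in $I$. Let $D$ be their union.

If every $f\in L_{\vec p}$ had a strong solution on $D$, then Lemma~\ref{lem:unique} and the closed graph theorem would give $\|u'\|_{p,q}\le C\|f\|_{p,q}$. For bounded $f$ this solution would equal the one in $W^1_2(I;L_2)$. Indeed, the sections are uniformly bounded, so both are strong solutions for the exponents $\min(p,2)$ and $\min(q,2)$. This contradicts the unboundedness of the ratio.\qed

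\section{Moving Boundaries}\label{sec:moving}
\subsection{Localisation}
Some one-sided hypothesis on $D$ is needed, for a positive solution jumps when a set of positive measure is suddenly removed from the section. However, it suffices that $D$ expands locally, as seen by a moving observer.

\begin{definition}
An open set $D\subset\R^{n+1}$ is \emph{locally expanding with drift} when $D_I$ is bounded and each point of $\overline{D_I}$ has an open neighbourhood $N$ such that $D\cap N=D'\cap N$, where $D'$ is open and, for some $\beta\in\Rn$,
\[
 D'+\tau(\beta,1)\subset D'\quad\text{for all }\tau>0 .
\]
\end{definition}

For example, one may take $D'=\{x_n>h(x',t)\}$ in rotated coordinates, with $h$ upper semicontinuous and $h(x',t)-Ct$ non-increasing in $t$.

\begin{lemma}\label{lem:grad}
Let $1<p\le2$ and $v\in\cd_p(\Omega')$. Then $v\in W^1_p(\Rn)$ and
\[
 (p-1)\|\nabla v\|_p^2\le\|v\|_p\,\|\,\Delta v\,|L_p(\Omega')\|.
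\]
If $\Omega\cap N=\Omega'\cap N$ for an open set $N$, and $\phi\in C_0^\infty(N)$, then $\phi v\in\cd_p(\Omega)$.
\end{lemma}
\begin{proof}
Let first $v=J_1^{\Omega'}h$ with $h\in Y$. Testing with $v(v^2+\delta)^{(p-2)/2}$ and letting $\delta\to0$, we get
\[
 (p-1)\int_{\{v\ne0\}}|v|^{p-2}|\nabla v|^2\,dx\le\|v\|_p^{p-1}\|\,\Delta v\,|L_p(\Omega')\|.
\]
The stated inequality follows by H\"older's inequality. Moreover $\phi v\in H^1_0(\Omega)$, whence
\[
 \phi v=J_1^\Omega(\phi h-2\nabla\phi\cdot\nabla v-v\Delta\phi).
\]
Both conclusions extend to $h\in L_p$ by density.
\end{proof}

\begin{theorem}\label{thm:local}
Let $D$ be locally expanding with drift, and let $p$, $q$ satisfy~\eqref{range}. Then \eqref{heat} has a unique strong solution for each $f\in L_{\vec p}$, and $\|u'\|_{p,q}\le c\|f\|_{p,q}$ with $c=c(p,q,D,T)$.
\end{theorem}
\begin{proof}
Uniqueness is contained in Lemma~\ref{lem:unique}. We cover $\overline{D_I}$ by finitely many $N_j$ with associated $D_j$, $\beta_j$, and take $\phi_j\in C_0^\infty(N_j)$ with $\sum\phi_j=1$ on $\overline{D_I}$.

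The set $\{(x,t)\mid(x+t\beta_j,t)\in D_j\}$ is expanding. Let $\tilde u_j$ be the strong solution on it with source $f(x+t\beta_j,t)$, and put $u_j(x,t)=\tilde u_j(x-t\beta_j,t)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:grad}, the norms of $u_j$, $\nabla u_j$ and $u_j'$ in $L_{\vec p}$ are at most $c\|f\|_{p,q}$. Moreover
\[
 \partial_tu_j-\Delta u_j=f-\beta_j\cdot\nabla u_j\quad\text{in }D_j .
\]
By the second part of Lemma~\ref{lem:grad}, $Rf=\sum\phi_ju_j$ is a strong solution on $D$ with source $f+Lf$, where
\[
 Lf=\sum_j\big((\partial_t\phi_j-\Delta\phi_j)u_j-(2\nabla\phi_j+\phi_j\beta_j)\cdot\nabla u_j\big).
\]

The operator $L$ is bounded on $L_{\vec p}$, and $Lf$ vanishes for $t<s$ if $f$ does. When $f$ is supported in a time interval of length $\tau\le1$, Lemmas~\ref{lem:unique} and~\ref{lem:grad} show that the norm of $Lf$ over that interval is at most $c\tau^{1/2}\|f\|_{p,q}$. So for a sufficiently fine partition of $I$, the operator $L$ is block triangular with diagonal blocks of norm at most $\frac12$. Hence $1+L$ is invertible, and $u=R(1+L)^{-1}f$ is the solution.
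\end{proof}

\subsection{Applications}
We finally consider the fully inhomogeneous problem. For $\vec a=(1,\dots,1,2)$, the space $F^{2,\vec a}_{\vec p,2}(\R^{n+1})$ equals the Sobolev space $W^{2,1}_{\vec p}(\R^{n+1})$ of all $w$ for which $w$, $\nabla w$, $\nabla^2w$ and $\partial_tw$ lie in $L_{\vec p}$; cf.~\cite[Prop.~2.10]{JS08}. On a rough boundary the data are prescribed by means of such a function:
\begin{equation}\label{inhom}
 \partial_tu-\Delta u=f\ \text{ in }D_I,\qquad u=w\ \text{ on the parabolic boundary of }D_I .
\end{equation}
This means that $u-w$, extended by $0$, is a strong solution with source $f-\partial_tw+\Delta w$. On a smooth cylinder the lateral and initial traces of such $w$ are those identified in~\cite{JMS15}.

\begin{theorem}
Let $D$ be expanding, or locally expanding with drift, and let $p$, $q$ satisfy~\eqref{range}. For all $f\in L_{\vec p}(D_I)$ and $w\in F^{2,\vec a}_{\vec p,2}(\R^{n+1})$, problem~\eqref{inhom} has a unique solution, and $u$, $\nabla u$, $\partial_tu$, $\Delta u$ belong to $L_{\vec p}(D_I)$. If all sections are bounded and convex, then
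\[
 \|\,u\,|W^{2,1}_{\vec p}(D_I)\|\le c\big(\|\,f\,|L_{\vec p}(D_I)\|+\|\,w\,|F^{2,\vec a}_{\vec p,2}(\R^{n+1})\|\big).
\]
For expanding $D$ the constant depends only on $p$, $q$, $n$ and $T$.
\end{theorem}
\begin{proof}
The first part follows from Theorems~\ref{thm:main} and~\ref{thm:local} and Lemma~\ref{lem:grad}. For the second it suffices that
\[
 \|\,\nabla^2v\,|L_p(\Omega)\|\le c_p\|\,\Delta v\,|L_p(\Omega)\|,\qquad v\in\cd_p(\Omega),\quad1<p\le2,
\]
holds uniformly for bounded convex $\Omega$. This estimate goes back to Adolfsson~\cite{Ado93} and Fromm~\cite{Fro93}, and the uniformity can be seen as follows.

For $p=2$ it is classical, with $c_2=1$; cf.~\cite[Ch.~3]{Gri85}. By~\cite[Sec.~3.2]{BHV26}, if a linear map $Q$ satisfies $\|Qv\|_2\le\|\Delta_\Omega v\|_2$ and $Qv=0$ a.e.\ on $\{v=0\}$ for all $v\in\cd_2(\Omega)$, then $Q\Delta_\Omega^{-1}$ is of weak type $(1,1)$ with constant $2$. This applies to $Q=\nabla^2$, and Marcinkiewicz's theorem gives the claim.
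\end{proof}

\begin{remark}
By Lemma~\ref{lem:dom}, Theorem~\ref{thm:main} and Corollary~\ref{cor:frac} apply with the same constants in the following cases:
\begin{enumerate}
\item[$1^\circ$] The operator $-\operatorname{div}(a(x)\nabla)+V(x,t)$ on an expanding domain, where $a$ is real, symmetric, bounded, measurable and uniformly elliptic, and $V(\cdot,t)\ge0$ is locally integrable and non-increasing in $t$.
\item[$2^\circ$] The Laplacian on a bounded Lipschitz cylinder $\Omega\times I$, with $u=0$ on closed sets $\Gamma_t\subset\partial\Omega$ that decrease with $t$, and $\partial_\nu u+\alpha u=0$ on the rest of $\partial\Omega$. Here $\alpha\ge0$ is bounded, measurable and non-increasing in $t$.
\item[$3^\circ$] The operator $(-\Delta)^s$, $0<s<1$, on an expanding domain with exterior Dirichlet condition.
\end{enumerate}
No continuity in $t$ is required in any of these cases.
\end{remark}

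\end{document}
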